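# A structure theorem for Leibniz bialgebras, and their classification on semisimple Leibniz algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Tang proved that Leibniz bialgebras are equivalent to certain matched pairs and to Manin triples of Leibniz algebras. We add a fourth equivalent description, which involves only Lie algebras. An $n$-dimensional Leibniz bialgebra is the same thing as a factorization $\mathfrak a=\mathfrak a_++\mathfrak a_-$ of an $n$-dimensional Lie algebra, together with a 1-cocycle in $S^2\mathfrak a^*$ that is suitably trivialized on both factors. We use this to parametrize all Leibniz bialgebra structures on centreless Lie algebras and on semisimple Leibniz algebras, and to decide which are triangular and which are coboundary. In contrast with the Lie case, simple Leibniz algebras can carry bialgebra structures that come from no $r$-matrix.

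## 1. Introduction

All vector spaces are finite-dimensional over an algebraically closed field $\mathbb K$ of characteristic $0$. We write $X^\circ$ for the annihilator of a subspace $X$, and $\tau$ for the flip. In an algebra, $L_xy=[x,y]=R_yx$. The algebra is *Leibniz* if $L_{[x,y]}=[L_x,L_y]$.

### 1.1. Known results

A *Leibniz bialgebra structure* [ST] on a Leibniz algebra $\mathfrak g$ is a linear map $\Delta:\mathfrak g\to\mathfrak g\otimes\mathfrak g$ whose transpose is a Leibniz bracket on $\mathfrak g^*$ and which satisfies
$$\tau(R_y\otimes1)\Delta x=(R_x\otimes 1)\Delta y,$$
$$\Delta[x,y]=\big(1\otimes R_y-(L_y+R_y)\otimes1\big)(1+\tau)\Delta x+(1\otimes L_x+L_x\otimes1)\Delta y .$$
A Leibniz algebra $\mathfrak d$ is *quadratic* [Ch] if it carries a symplectic form $\omega$ with
$$\omega(X,[Y,Z])=\omega([X,Z]+[Z,X],Y).\tag{1}$$
A *Manin pair* $(\mathfrak d,\mathfrak g)$ is a quadratic Leibniz algebra with a Lagrangian subalgebra. A *Manin triple* has two complementary Lagrangian subalgebras.

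**Theorem** (Sheng–Tang [ST, Theorem 2.14]). *For Leibniz brackets on $\mathfrak g$ and $\mathfrak g^*$, the following are equivalent.*

(i) *They form a Leibniz bialgebra.*

(ii) *They form a matched pair under the duals of the regular representations.*

(iii) *They extend to a Manin triple $(\mathfrak g\oplus\mathfrak g^*,\mathfrak g,\mathfrak g^*)$, where $\omega(x+\xi,y+\eta)=\xi(y)-\eta(x)$.*

The extension in (iii) is unique and is called the *double*.

The main known source of examples is $r$-matrices. For $r=\sum a_i\otimes b_i\in\mathfrak g\otimes \mathfrak g$, put
$$\Delta_r(x)=\big((L_x+R_x)\otimes1-1\otimes R_x\big)r .$$
We call $\Delta$ *coboundary* if $\Delta=\Delta_r$ for some $r$. Bai, Liu, Sheng and Tang [BLST] proved that $\Delta_r$ is a bialgebra structure if $\Delta_{r-\tau r}=0$ and $r$ solves the classical Leibniz Yang–Baxter equation
$$\sum_{i,j}\Big([a_i,a_j]\otimes b_i\otimes b_j-a_i\otimes([b_i,a_j]+[a_j,b_i])\otimes b_j+a_i\otimes a_j\otimes[b_j,b_i]\Big)=0.\tag{2}$$
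Such structures are called *quasi-triangular*. They are *triangular* if $r=\tau r$, which is the case treated in [ST]. They are *factorizable* if $r-\tau r$ is nondegenerate. The factorizable ones correspond to quadratic Rota–Baxter Leibniz algebras of nonzero weight [BLST].

The equivalence (i)–(iii) has since been carried over to other kinds of algebras, for example in [XBH, Re, NS]. Hou and Lin [HL] construct Lie bialgebras from Leibniz bialgebras by tensoring with quadratic Zinbiel algebras. To my knowledge, there has been no structure theorem for arbitrary Leibniz bialgebras, and no classification on semisimple algebras in the spirit of Belavin and Drinfeld [BD].

### 1.2. The structure theorem

Let $\mathfrak a$ be a Lie algebra. It acts on $\mathfrak a^*$ and on the space $S^2\mathfrak a^*$ of symmetric bilinear forms. Let $\operatorname{Cyc}(\mathfrak a)$ be the space of linear maps $\theta:\mathfrak a\to S^2\mathfrak a^*$, $x\mapsto\theta_x$, such that
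$$\theta_{[x,y]}=x\cdot\theta_y-y\cdot\theta_x,\qquad \theta_x(y,z)+\theta_y(z,x)+\theta_z(x,y)=0 .\tag{3}$$
For $B\in S^2\mathfrak a^*$ put
$$(\partial B)_x(y,z)=B([x,y],z)+B(y,[x,z]),\quad\text{that is,}\quad(\partial B)_x=-x\cdot B .$$
Then $\partial B\in\operatorname{Cyc}(\mathfrak a)$, and $\partial B=0$ means that $B$ is invariant. For a subalgebra $\mathfrak b$, we write $\theta|_{\mathfrak b}$ for the restriction in all three arguments.

**Definition.** A *Lie datum* consists of

- a Lie algebra $\mathfrak a$ and subalgebras $\mathfrak a_\pm$ with $\mathfrak a=\mathfrak a_++\mathfrak a_-$;
- a cocycle $\theta\in\operatorname{Cyc}(\mathfrak a)$;
- forms $B_\pm\in S^2\mathfrak a_\pm^*$ with $\theta|_{\mathfrak a_\pm}=\partial B_\pm$, such that $B_+-B_-$ is nondegenerate on $\mathfrak a_+\cap\mathfrak a_-$.

It is *reduced* if no nonzero $x\in\mathfrak a_+$ is central in $\mathfrak a$ and has $\theta_x=0$. An *isomorphism* of data is a pair $(\varphi,C)$, where $\varphi:\mathfrak a\to\mathfrak a'$ is a Lie algebra isomorphism, $C\in S^2\mathfrak a^*$, and
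$$\varphi(\mathfrak a_\pm)=\mathfrak a'_\pm,\qquad\varphi^*\theta'=\theta+\partial C,\qquad\varphi^*B'_\pm=B_\pm+C|_{\mathfrak a_\pm}.$$

Let $\mathfrak d(\mathfrak a,\theta)$ be the space $\mathfrak a\oplus\mathfrak a^*$ with
$$[x+\xi,y+\eta]=[x,y]+x\cdot\eta+\theta_x(y,\cdot),\qquad\omega(x+\xi,y+\eta)=\xi(y)-\eta(x).\tag{4}$$
For a subspace $\mathfrak b\subset\mathfrak a$ and $B\in S^2\mathfrak b^*$, put
$$\mathfrak l(\mathfrak b,B)=\{x+\xi: x\in\mathfrak b,\ \xi|_{\mathfrak b}=B(x,\cdot)\}.$$

**Theorem A.** *Every Lie datum gives a Manin triple of Leibniz algebras $\big(\mathfrak d(\mathfrak a,\theta),\mathfrak l(\mathfrak a_+,B_+),\mathfrak l(\mathfrak a_-,B_-)\big)$. Conditions (i)–(iii) are equivalent to:*

(iv) *There are a reduced Lie datum and isomorphisms of Leibniz algebras $\mathfrak g\cong\mathfrak l(\mathfrak a_+,B_+)$ and $\mathfrak g^*\cong\mathfrak l(\mathfrak a_-,B_-)$ under which $\xi(x)=\omega(\xi,x)$.*

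*Isomorphisms of Leibniz bialgebras correspond bijectively to isomorphisms of their reduced data. In particular, isomorphism classes of $n$-dimensional Leibniz bialgebras are in bijection with isomorphism classes of reduced Lie data with $\dim\mathfrak a=n$.*

Section 3 gives two direct consequences. Every Leibniz bialgebra carries a canonical action of a quadratic Lie algebra, that is, a Lie algebra with a nondegenerate invariant symmetric form. On a Lie algebra with zero centre, all Leibniz bialgebra structures are triangular, and they are in bijection with quadratic Lie subalgebras.

### 1.3. The classification theorems

A Leibniz algebra $\mathfrak g$ is *semisimple* if its quotient by the span $V$ of the squares is a semisimple Lie algebra $\mathfrak s$. By Levi's theorem for Leibniz algebras [Ba], this quotient lifts to a subalgebra. Hence
$$\mathfrak g=\mathfrak s\oplus V,\qquad[x+v,y+w]=[x,y]+x\cdot w,\tag{5}$$
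where $V=\mathfrak s\cdot V$ is an $\mathfrak s$-module with no trivial summand.

An *envelope* of $\mathfrak g$ is a pair $(\mathfrak a,\theta)$ consisting of

- a Lie algebra $\mathfrak a\supset\mathfrak s$, with a given identification of $\mathfrak s$-modules $\mathfrak a/\mathfrak s=V^*$, so that $\mathfrak s^\circ=V$;
- a cocycle $\theta\in\operatorname{Cyc}(\mathfrak a)$ with $\theta_x=0$ for all $x\in\mathfrak s$.

Two envelopes are *equivalent* if some Lie algebra isomorphism $\varphi:\mathfrak a\to\mathfrak a'$ induces the identity on $\mathfrak s$ and on $V^*$, and satisfies $\varphi^*\theta'-\theta\in\partial\big((S^2V)^{\mathfrak s}\big)$. We call $(\mathfrak a,\mathfrak s)$ a *symmetric pair* if $\mathfrak a=\mathfrak s\oplus U$ with $[\mathfrak s,U]\subset U$ and $[U,U]\subset\mathfrak s$.

**Theorem B.** *Let $\mathfrak g$ be as in (5), and fix one envelope in each equivalence class.*

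1. *The Leibniz bialgebra structures $\Delta$ on $\mathfrak g$ are in bijection with the tuples $(\mathfrak a,\theta,\mathfrak b,B)$ in which $(\mathfrak a,\theta)$ is one of the fixed envelopes, $\mathfrak b$ is a subalgebra with $\mathfrak s+\mathfrak b=\mathfrak a$, and $B\in S^2\mathfrak b^*$ satisfies $\partial B=\theta|_{\mathfrak b}$ and is nondegenerate on $\mathfrak s\cap\mathfrak b$. The double is $\mathfrak d(\mathfrak a,\theta)$, with $\mathfrak g=\mathfrak l(\mathfrak s,0)$ and $\mathfrak g^*=\mathfrak l(\mathfrak b,B)$.*
2. *$\Delta$ is triangular if and only if its envelope is equivalent to $(\mathfrak s\ltimes V^*,0)$, with $V^*$ abelian.*
3. *$\Delta$ is coboundary if and only if its envelope is equivalent to $(\mathfrak a,0)$ with $(\mathfrak a,\mathfrak s)$ a symmetric pair.*

The simple non-Lie Leibniz algebras are the algebras (5) with $\mathfrak s$ simple and $V$ irreducible and nontrivial. Suppose $V$ is self-dual, and consider the fundamental weights that occur in its highest weight. Let $f$ be the number of self-dual ones among them, and $p$ the number of pairs of distinct mutually dual ones. Put
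$$m(V)=\begin{cases}f+p-1& \text{if $V$ is orthogonal},\\ p&\text{if $V$ is symplectic},\\ 0&\text{if $V$ is not self-dual.}\end{cases}$$

**Theorem C.** *Let $\mathfrak g$ be a simple non-Lie Leibniz algebra. Up to equivalence its envelopes are the following, and each is the envelope of some bialgebra structure.*

**I.** *$\mathfrak a=\mathfrak s\ltimes V^*$. The classes form the vector space $\operatorname{Hom}_{\mathfrak s}(\mathfrak s,\Lambda^2V)/(S^2V)^{\mathfrak s}$, of dimension $m(V)$. The structures with class zero are triangular. The others are not coboundary.*

**II.** *$\mathfrak a=\mathfrak s\oplus\mathfrak s$ with $\mathfrak s$ diagonal, and $\theta=0$. This type occurs exactly when $V\cong\mathfrak s$. These structures are factorizable and not triangular.*

**III.** *$\mathfrak a$ is any simple Lie algebra containing $\mathfrak s$ with $\mathfrak a/\mathfrak s=V^*$, and $\theta=0$. These structures are never quasi-triangular. They are coboundary if and only if $(\mathfrak a,\mathfrak s)$ is a symmetric pair.*

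Over $\mathbb C$, the pairs of type III come from isotropy irreducible homogeneous spaces, whose classification is classical (see [Wo]). We do not use that classification.

**Corollary D.** *Let $\mathfrak g$ be as in Theorem C.*

1. *If $V$ is not self-dual, every bialgebra structure on $\mathfrak g$ is triangular.*
2. *Let $\mathfrak s=\mathfrak{sl}_2$ and $\dim V=n+1$. Non-triangular structures exist exactly for $n=2,4,6,10$, and they are as follows.*

| $n$ | $\mathfrak a$ | the non-triangular structures are |
|---|---|---|
| $2$ | $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ | factorizable |
| $4$ | $\mathfrak{sl}_3$ | coboundary, not quasi-triangular |
| $6$ | $\mathfrak{sp}_4$ | not coboundary |
| $10$ | $G_2$ | not coboundary |

Thus the quasi-triangular theory does not exhaust the bialgebra structures even on simple Leibniz algebras. The pairs $(\mathfrak b,B)$ in Theorem B remain as parameters, just as quasi-Frobenius subalgebras do in the classification of triangular Lie bialgebras. We do not list them.

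**Sources of ideas.** Formula (4) has the shape of Bordemann's $T^*$-extension [Bo]; see [BH] for Leibniz algebras with symmetric forms. Proposition 2.3 is an algebraic form of the passage to an "electric frame" in four-dimensional gauged supergravity [dWST, Tr]. The strategy of classifying doubles first and Lagrangian complements second is modelled on the Lie case [Dr, St].

## 2. Quadratic Leibniz algebras and their Lagrangian subalgebras

This section is valid over any field of characteristic different from $2$.

For an algebra $\mathfrak d$ with a symplectic form $\omega$, put $T(X;Y,Z)=\omega([X,Y],Z)$. Condition (1) reads $-T(Y;Z,X)=T(X;Z,Y)+T(Z;X,Y)$. The right side is symmetric in $X$ and $Z$, so (1) is equivalent to
$$T(X;Y,Z)=T(X;Z,Y),\qquad T(X;Y,Z)+T(Y;Z,X)+T(Z;X,Y)=0.\tag{6}$$
The first identity says that $L_X\in\mathfrak{sp}(\mathfrak d,\omega)$.

For any Leibniz algebra $\mathfrak d$, let $\mathfrak n(\mathfrak d)$ be the span of the elements $[X,Y]+[Y,X]$, and let $\mathfrak z(\mathfrak d)=\{X:L_X=0\}$. The Leibniz identity gives $\mathfrak n(\mathfrak d)\subset\mathfrak z(\mathfrak d)$. Ideals are two-sided.

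**Lemma 2.1.** *Let $\mathfrak d$ be quadratic, and write $\mathfrak n=\mathfrak n(\mathfrak d)$ and $\mathfrak z=\mathfrak z(\mathfrak d)$.*

1. *Every Lagrangian subspace $I\subset\mathfrak z$ is an ideal, and $\mathfrak d/I$ is a Lie algebra.*
2. *For every Lagrangian subspace $\mathfrak l$ there is exactly one Lagrangian subspace $I$ with $\mathfrak z\cap\mathfrak l\subset I\subset\mathfrak z$, namely $I(\mathfrak l)=\mathfrak n+(\mathfrak z\cap\mathfrak l)$.*

*Proof.* By (1), $\mathfrak n^\perp=\mathfrak z$. So a Lagrangian $I\subset\mathfrak z$ contains $\mathfrak n$. For $Y\in I$ we have $[Y,X]=0$, hence $[X,Y]=[X,Y]+[Y,X]\in\mathfrak n\subset I$. The bracket on the quotient is skew because $\mathfrak n\subset I$. This proves part 1.

Since $\mathfrak n\subset\mathfrak z$, the modular law gives
$$I(\mathfrak l)^\perp=\mathfrak z\cap(\mathfrak n+\mathfrak l)=\mathfrak n+(\mathfrak z\cap\mathfrak l)=I(\mathfrak l).$$
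Any $I$ as in part 2 contains $I(\mathfrak l)$ and has the same dimension. ∎

Let $\pi:\mathfrak a\oplus\mathfrak a^*\to\mathfrak a$ be the projection. For $C\in S^2\mathfrak a^*$, define $\widehat C(x+\xi)=C(x,\cdot)$ and $e^C=1+\widehat C$.

**Lemma 2.2.** *Let $\mathfrak a$ be a Lie algebra and $\theta:\mathfrak a\to S^2\mathfrak a^*$ a linear map.*

1. *Formula (4) defines a quadratic Leibniz algebra if and only if $\theta\in\operatorname{Cyc}(\mathfrak a)$.*
2. *The isomorphisms of quadratic Leibniz algebras $\mathfrak d(\mathfrak a,\theta)\to\mathfrak d(\mathfrak a',\theta')$ that map $\mathfrak a^*$ onto $\mathfrak a'^*$ are exactly the maps $(\varphi\oplus(\varphi^*)^{-1})\,e^C$, where $\varphi:\mathfrak a\to\mathfrak a'$ is a Lie algebra isomorphism, $C\in S^2\mathfrak a^*$, and $\varphi^*\theta'=\theta+\partial C$. The pair $(\varphi,C)$ is determined by the isomorphism.*

*Proof.* Let $\rho_0$ be the sum of the adjoint and coadjoint representations, and put $\rho_\theta(x)=\rho_0(x)+\widehat{\theta_x}$. Then (4) says $L_X=\rho_\theta(\pi X)$. So the Leibniz identity holds if and only if $\rho_\theta$ is a representation. We have
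$$\widehat B\,\widehat C=0,\qquad[\rho_0(x),\widehat C]=\widehat{x\cdot C}.\tag{7}$$
Hence $\rho_\theta$ is a representation exactly when the first identity in (3) holds. Next,
$$T(x+\xi;y+\eta,z+\zeta)=\theta_x(y,z)-\eta([x,z])-\zeta([x,y]).$$
This is symmetric in the last two arguments, and its cyclic sum is the cyclic sum of $\theta$. By (6), part 1 follows.

An isomorphism mapping $\mathfrak a^*$ onto $\mathfrak a'^*$ induces a Lie algebra isomorphism $\varphi$ of the quotients. The map $\varphi\oplus(\varphi^*)^{-1}$ is an isomorphism $\mathfrak d(\mathfrak a,\varphi^*\theta')\to\mathfrak d(\mathfrak a',\theta')$, so we may assume $\varphi=1$. A symplectic map that preserves $\mathfrak a^*$ and induces the identity on the quotient is the identity on $\mathfrak a^*$. It therefore equals $e^C$ for a unique symmetric $C$. Conversely, every $e^C$ is symplectic. Finally, (7) gives $e^C\rho_\theta(x)e^{-C}=\rho_{\theta+\partial C}(x)$. So $e^C$ preserves brackets exactly when $\theta'=\theta+\partial C$. ∎

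**Proposition 2.3.** *Let $\mathfrak d$ be quadratic, let $I\subset\mathfrak z(\mathfrak d)$ be Lagrangian, and let $\pi:\mathfrak d\to\mathfrak a=\mathfrak d/I$ be the projection. Identify $I$ with $\mathfrak a^*$ by $\xi(\pi Y)=\omega(\xi,Y)$. Then $\pi$ has a linear section $\sigma$ with isotropic image. For any such section, $x+\xi\mapsto\sigma x+\xi$ is an isomorphism $\mathfrak d(\mathfrak a,\theta)\to\mathfrak d$, where*
$$\theta_x(y,z)=T(\sigma x;\sigma y,\sigma z).$$
*In particular, the quadratic Leibniz algebras are, up to isomorphism, exactly the $\mathfrak d(\mathfrak a,\theta)$ with $\theta\in\operatorname{Cyc}(\mathfrak a)$.*

*Proof.* If $\sigma_0$ is any section, then
$$\sigma x=\sigma_0x-\tfrac12\,\omega(\sigma_0x,\sigma_0\,\cdot\,)\tag{8}$$
is a section with isotropic image. For such a section, the map $x+\xi\mapsto\sigma x+\xi$ is symplectic.

We check the three kinds of bracket. First, $[I,\mathfrak d]=0$. Second, for $\eta\in I$ the element $[\sigma x,\eta]$ lies in $I$, and
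$$\omega([\sigma x,\eta],\sigma z)=-\omega(\eta,[\sigma x,\sigma z])=-\eta([x,z]).$$
So $[\sigma x,\eta]=x\cdot\eta$. Third, $[\sigma x,\sigma y]-\sigma[x,y]$ lies in $I$, and its value on $z$ is $\theta_x(y,z)$. This gives (4).

The last assertion follows from Lemmas 2.1 and 2.2. ∎

**Lemma 2.4.** *In $\mathfrak d(\mathfrak a,\theta)$ the following hold.*

1. *Every Lagrangian subspace equals $\mathfrak l(\mathfrak b,B)$ for a unique pair $(\mathfrak b,B)$, and every $\mathfrak l(\mathfrak b,B)$ is Lagrangian. Moreover $e^C\mathfrak l(\mathfrak b,B)=\mathfrak l(\mathfrak b,B+C|_{\mathfrak b})$.*
2. *$\mathfrak l(\mathfrak b,B)$ is a subalgebra if and only if $\mathfrak b$ is a subalgebra and $\theta|_{\mathfrak b}=\partial B$.*
3. *The subspaces $\mathfrak l_\pm=\mathfrak l(\mathfrak a_\pm,B_\pm)$ are complementary if and only if $\mathfrak a_++\mathfrak a_-=\mathfrak a$ and $B_+-B_-$ is nondegenerate on $\mathfrak a_+\cap\mathfrak a_-$.*

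*Proof.* Let $\mathfrak l$ be Lagrangian and $\mathfrak b=\pi(\mathfrak l)$. Then $\mathfrak l\cap\mathfrak a^*=(\mathfrak l+\mathfrak a^*)^\perp=\mathfrak b^\circ$. So $B(x,y)=\xi(y)$, for $x+\xi\in\mathfrak l$ and $y\in\mathfrak b$, is well defined. It is symmetric by isotropy, and $\mathfrak l=\mathfrak l(\mathfrak b,B)$. The remaining claims of part 1 are immediate.

By (4), $\mathfrak l(\mathfrak b,0)=\mathfrak b\oplus\mathfrak b^\circ$ is a subalgebra if and only if $\mathfrak b$ is a subalgebra and $\theta|_{\mathfrak b}=0$. For general $B$, extend it to $C\in S^2\mathfrak a^*$ and apply the isomorphism $e^{-C}:\mathfrak d(\mathfrak a,\theta)\to\mathfrak d(\mathfrak a,\theta-\partial C)$. This proves part 2.

Functionals on $\mathfrak a_+$ and $\mathfrak a_-$ have a common extension to $\mathfrak a$ exactly when they agree on the intersection. So there is an exact sequence
$$0\to(\mathfrak a_++\mathfrak a_-)^\circ\to\mathfrak l_+\cap\mathfrak l_-\xrightarrow{\ \pi\ }\ker\big((B_+-B_-)|_{\mathfrak a_+\cap\mathfrak a_-}\big)\to0 .$$
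This proves part 3. ∎

## 3. Proof of Theorem A and first consequences

In any Manin triple $(\mathfrak d,\mathfrak g,\mathfrak h)$ we identify $\mathfrak h$ with $\mathfrak g^*$ by $\xi(x)=\omega(\xi,x)$. The identities (6) determine the mixed brackets. In particular, they give $\omega([\xi,x],y)=\xi([x,y]+[y,x])$ and $\omega(\eta,[\xi,x])=-[\xi,\eta](x)$. That is,
$$[\xi,x]=\xi\circ(L_x+R_x)-(\xi\otimes1)\Delta x\qquad(x\in\mathfrak g,\ \xi\in\mathfrak g^*).\tag{9}$$
Isomorphisms $F$ of bialgebras correspond bijectively to isomorphisms $F\oplus(F^*)^{-1}$ of Manin triples.

*Proof of Theorem A.* Lemmas 2.2 and 2.4 show that a Lie datum gives a Manin triple. Hence (iv) implies (iii).

In $\mathfrak d(\mathfrak a,\theta)$, an element $x+\xi$ lies in $\mathfrak z$ if and only if $x$ is central and $\theta_x=0$. So a datum is reduced if and only if $\mathfrak z\cap\mathfrak l_+\subset\mathfrak a^*$. By Lemma 2.1, this is equivalent to
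$$\mathfrak a^*=I(\mathfrak l_+).\tag{10}$$

Now assume (iii). Proposition 2.3, applied with $I=I(\mathfrak g)$, identifies the double with some $\mathfrak d(\mathfrak a,\theta)$. By Lemma 2.4, $\mathfrak g$ and $\mathfrak g^*$ become $\mathfrak l(\mathfrak a_+,B_+)$ and $\mathfrak l(\mathfrak a_-,B_-)$ for a Lie datum. This datum is reduced by (10). So (iv) holds.

The subspace $I(\mathfrak l_+)$ is defined intrinsically. By (10), every isomorphism between the Manin triples of two reduced data therefore maps $\mathfrak a^*$ onto $\mathfrak a'^*$. By Lemmas 2.2(2) and 2.4(1), these isomorphisms correspond bijectively to isomorphisms $(\varphi,C)$ of the data. ∎

**Corollary 3.1.** *Let $(\mathfrak g,\Delta)$ be a Leibniz bialgebra. In its reduced datum put $\mathfrak c=\mathfrak a_+\cap\mathfrak a_-$ and $q=(B_+-B_-)|_{\mathfrak c}$. Then $(\mathfrak c,q)$ is a quadratic Lie algebra that acts faithfully on $\mathfrak g$, preserving the bracket and $\Delta$. If $c_k$ and $c^k$ are $q$-dual bases, then*
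$$\Omega(x\otimes y):=(R_x\otimes1)\Delta y=\sum_k c_k\cdot x\otimes c^k\cdot y.\tag{11}$$
*Consequently $\Omega$ satisfies the infinitesimal braid relation $[\Omega_{12},\Omega_{13}+\Omega_{23}]=0$, and $\Omega=0$ if and only if the sum $\mathfrak a=\mathfrak a_++\mathfrak a_-$ is direct.*

*Proof.* We have $\partial q=\theta|_{\mathfrak c}-\theta|_{\mathfrak c}=0$, so $q$ is invariant. Write $\rho=\rho_\theta$. For $c\in\mathfrak c$, the operator $\rho(c)$ is left multiplication by an element of $\mathfrak l_+$, and also by an element of $\mathfrak l_-$. So it is a derivation preserving $\mathfrak l_+$, $\mathfrak l_-$ and $\omega$. If it vanishes on $\mathfrak l_+=\mathfrak g$, then it vanishes on $\mathfrak l_-=\mathfrak g^*$, and $c=0$ because the datum is reduced.

Let $e_i\in\mathfrak l_+$ and $e^i\in\mathfrak l_-$ be dual bases, and let $\mathrm{pr}_+$ be the projection onto $\mathfrak l_+$ along $\mathfrak l_-$. By (9),
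$$\Omega(x\otimes y)=-\sum_i\rho(\pi e_i)x\otimes\mathrm{pr}_+\,\rho(\pi e^i)y.$$
It remains to compute $t=\sum\pi e_i\otimes\pi e^i$.

Decompose $\alpha\in\mathfrak a^*$ as $\alpha_++\alpha_-$ with $\alpha_\pm\in\mathfrak l_\pm$. Then $\alpha_-=\sum\alpha(\pi e_i)e^i$. So $u:=(\alpha\otimes1)t$ equals $\pi\alpha_-=-\pi\alpha_+$ and lies in $\mathfrak c$. Write $\alpha_-=u+\xi$. Since $u+\xi\in\mathfrak l_-$ and $u+\xi-\alpha\in\mathfrak l_+$, we get $\alpha|_{\mathfrak c}=-q(u,\cdot)$. Hence $t=-\sum c_k\otimes c^k$, which proves (11).

The last two claims follow from the invariance of $\sum c_k\otimes c^k$ and from faithfulness. ∎

**Corollary 3.2.** *Let $\mathfrak g$ be a Lie algebra with zero centre. Every Leibniz bialgebra structure on $\mathfrak g$ is triangular. These structures are in bijection with the pairs $(\mathfrak b,B)$, where $\mathfrak b\subset\mathfrak g$ is a subalgebra and $B$ is a nondegenerate invariant symmetric form on $\mathfrak b$. In terms of $B$-dual bases,*
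$$\Delta x=\sum_k b_k\otimes[x,b^k].$$

*Proof.* In the double, $I(\mathfrak g)\cap\mathfrak g\subset\mathfrak z(\mathfrak g)=0$. So $\mathfrak g$ is the image of an isotropic section of $\mathfrak d\to\mathfrak d/I(\mathfrak g)$. For this section $\theta=0$, because $\mathfrak g$ is an isotropic subalgebra. Thus $\mathfrak d=\mathfrak d(\mathfrak g,0)$ and $\mathfrak g=\mathfrak l(\mathfrak g,0)$.

By Lemma 2.4, the complementary Lagrangian subalgebras are the $\mathfrak l(\mathfrak b,B)$ with $(\mathfrak b,B)$ as stated. Put $r=\sum b_k\otimes b^k$ and $r^\sharp\xi=(\xi\otimes1)r$. Then $\mathfrak l(\mathfrak b,B)=\{r^\sharp\xi+\xi:\xi\in\mathfrak g^*\}$, so the dual bracket is $[\xi,\eta]=(r^\sharp\xi)\cdot\eta$. Its transpose is the stated $\Delta$, which equals $\Delta_r$.

Since the centre is zero, $\Delta$ determines $r$, and hence $(\mathfrak b,B)$. Finally, $I(\mathfrak g)$ is a Lagrangian ideal complementary to $\mathfrak g$, so $\Delta$ is triangular by Lemma 4.1(3) below. ∎

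## 4. Recognizing $r$-matrices in the double

**Lemma 4.1.** *Let $\mathfrak d$ be the double of a Leibniz bialgebra $(\mathfrak g,\Delta)$.*

1. *$\Delta$ is coboundary if and only if $\mathfrak g$ has a linear complement $M$ in $\mathfrak d$ with $[M,\mathfrak g]\subset M$.*
2. *If $\mathfrak g$ has a complementary ideal $M$, then $\Delta$ is quasi-triangular. If moreover $M\cap M^\perp=0$, then $\Delta$ is factorizable.*
3. *$\Delta$ is triangular if and only if $\mathfrak g$ has a complementary Lagrangian ideal.*

*Proof.* For $r=\sum a_i\otimes b_i$, put $r^\sharp\xi=(\xi\otimes1)r$. The complements of $\mathfrak g$ are the subspaces $M_r=\{\xi-r^\sharp\xi:\xi\in\mathfrak g^*\}$, and $M_r^\perp=M_{\tau r}$. With $\xi'=\xi\circ(L_x+R_x)$, formula (9) gives
$$[\xi-r^\sharp\xi,x]=(\xi'-r^\sharp\xi')+(\xi\otimes1)(\Delta_r-\Delta)(x).$$
So $[M_r,\mathfrak g]\subset M_r$ if and only if $\Delta=\Delta_r$. This proves part 1.

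Suppose $M_r$ is an ideal. By (6), $M_r^\perp$ is also an ideal, so $\Delta=\Delta_r=\Delta_{\tau r}$. The projection $\mathfrak d\to\mathfrak g$ along $M_r$ is a homomorphism, and it restricts to $r^\sharp$ on $\mathfrak g^*$. Therefore
$$\sum_{i,j}a_i\otimes a_j\otimes[b_i,b_j]=\sum_j\Delta_{\tau r}(a_j)\otimes b_j .$$
Exchanging the first two tensor factors gives exactly (2). Moreover, $M_r\cap M_{\tau r}=0$ means that $r-\tau r$ is nondegenerate, and $M_r=M_{\tau r}$ means that $r$ is symmetric. This proves part 2 and the "if" in part 3.

Conversely, let $\Delta=\Delta_r$ be triangular. By [ST, Proposition 4.3], the map $x+\xi\mapsto x+r^\sharp\xi+\xi$ is an isomorphism of quadratic Leibniz algebras from $\mathfrak d$ to the double of $(\mathfrak g,0)$. In the latter, $\mathfrak g^*$ is an ideal. Its preimage $M_r$ is a Lagrangian ideal complementary to $\mathfrak g$. ∎

## 5. Semisimple Leibniz algebras

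Let $\mathfrak g=\mathfrak s\oplus V$ be as in (5), so that $\mathfrak n(\mathfrak g)=\mathfrak z(\mathfrak g)=V$. For an envelope $(\mathfrak a,\theta)$, the subalgebra $\mathfrak l(\mathfrak s,0)=\mathfrak s\oplus V$ of $\mathfrak d(\mathfrak a,\theta)$ has the bracket (5). So each envelope gives a Manin pair $(\mathfrak d(\mathfrak a,\theta),\mathfrak g)$. In this section, isomorphisms of Manin pairs are required to be the identity on $\mathfrak g$.

**Proposition 5.1.** *This construction is a bijection from equivalence classes of envelopes to isomorphism classes of Manin pairs $(\mathfrak d,\mathfrak g)$. These Manin pairs have no nontrivial automorphisms.*

*Proof.* **Surjectivity.** Let $(\mathfrak d,\mathfrak g)$ be a Manin pair and $I=I(\mathfrak g)$. We have
$$V=\mathfrak n(\mathfrak g)\subset I\cap\mathfrak g\subset\mathfrak z(\mathfrak g)=V.$$
So $I\cap\mathfrak g=V$, and $\mathfrak s$ embeds in the Lie algebra $\mathfrak a=\mathfrak d/I$.

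Left multiplication makes $\mathfrak d$ an $\mathfrak s$-module, and this action preserves $\omega$, $I$ and $\mathfrak s$. We have $\mathfrak s\subset\mathfrak s^\perp$ and $\mathfrak s^\perp+I=(\mathfrak s\cap I)^\perp=\mathfrak d$. By complete reducibility, $I\cap\mathfrak s^\perp$ has an $\mathfrak s$-stable complement in $\mathfrak s^\perp$ that contains $\mathfrak s$. This complement is the image of an equivariant section $\sigma_0$ of $\mathfrak d\to\mathfrak a$, with $\sigma_0|_{\mathfrak s}=1$ and $\omega(\mathfrak s,\sigma_0\mathfrak a)=0$.

The isotropic section $\sigma$ given by (8) is again equivariant and is the identity on $\mathfrak s$. For $x\in\mathfrak s$ we get $[\sigma x,\sigma y]=\sigma[x,y]$, so $\theta_x=0$. Proposition 2.3 identifies $\mathfrak d$ with $\mathfrak d(\mathfrak a,\theta)$, and $V=\mathfrak g\cap I$ with $\mathfrak s^\circ$. Thus the pair comes from an envelope.

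**Injectivity.** For any envelope, $\mathfrak a^*=I(\mathfrak g)$ by Lemma 2.1, because $\mathfrak z(\mathfrak d)\cap\mathfrak g\subset V\subset\mathfrak a^*$. So every isomorphism of these Manin pairs is given by a pair $(\varphi,C)$ as in Lemma 2.2. Such a map is the identity on $\mathfrak g$ exactly when $\varphi$ induces the identity on $\mathfrak s$ and $V^*$, and $C(\mathfrak s,\mathfrak a)=0$. The last condition says $C\in S^2V$. Then $\varphi^*\theta'=\theta+\partial C$ forces $C$ to be $\mathfrak s$-invariant. This is the definition of equivalence.

**Automorphisms.** Let $(\varphi,C)$ be an automorphism. Then $\varphi=1+\psi$, where $\psi$ is $\mathfrak s$-equivariant, $\psi(\mathfrak a)\subset\mathfrak s$ and $\psi(\mathfrak s)=0$. Each power $\varphi^k=1+k\psi$ is an automorphism of $\mathfrak a$. Comparing coefficients of $k^2$ gives $[\psi u,\psi v]=0$. So $\psi(\mathfrak a)$ is an abelian ideal of $\mathfrak s$, and $\psi=0$.

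Hence $\partial C=0$. The kernel of $C$ is then an ideal containing $\mathfrak s$. It contains $\mathfrak s+[\mathfrak s,\mathfrak a]=\mathfrak a$, so $C=0$. ∎

Let $(\mathfrak a,\theta)$ be an envelope. By (3), $\theta$ is $\mathfrak s$-invariant, and for $x,y\in\mathfrak s$ and $u,v\in\mathfrak a$ we have
$$\theta_u(x,y)=0,\qquad\theta_u(v,x)=-\theta_v(u,x).$$
So $\beta_x(u,v)=\theta_u(v,x)$ depends only on the classes of $u$ and $v$ in $\mathfrak a/\mathfrak s=V^*$. It defines an element
$$\beta=\beta(\theta)\in\operatorname{Hom}_{\mathfrak s}(\mathfrak s,\Lambda^2V).$$
For $C\in(S^2V)^{\mathfrak s}$ we have
$$\beta(\partial C)_x(u,v)=-C(x\cdot u,v).\tag{12}$$

**Lemma 5.2.** *For fixed $\mathfrak a$, the linear map $\theta\mapsto\beta(\theta)$ is injective. For $\mathfrak a=\mathfrak s\ltimes V^*$ it is bijective, with inverse given by*
$$\theta_{x+u}(y+v,z+w)=\beta_z(u,v)+\beta_y(u,w)\qquad(x,y,z\in\mathfrak s,\ u,v,w\in V^*).\tag{13}$$

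*Proof.* Suppose $\beta(\theta)=0$. Then $\theta$ vanishes whenever one of its arguments lies in $\mathfrak s$. So $\gamma(u,v,w)=\theta_u(v,w)$ and $\gamma'(u,v,w)=\theta_v(u,w)$ are invariant tensors in $V^{\otimes3}$.

Evaluate $\theta_{[u,v]}=u\cdot\theta_v-v\cdot\theta_u$ on $(x,w)$ with $x\in\mathfrak s$. This gives $\theta_u([x,v],w)=\theta_v([x,u],w)$. Writing $x_{(i)}$ for the action of $x$ on the $i$-th tensor factor, we obtain
$$x_{(2)}\gamma=x_{(1)}\gamma'\qquad(x\in\mathfrak s).\tag{14}$$

Decompose $V$ into irreducibles. Replace $\gamma$ and $\gamma'$ by their components in one summand $V_1\otimes V_2\otimes V_3$; these are still invariant and satisfy (14). Let $x^\alpha$ be an orthonormal basis of $\mathfrak s$ for the Killing form. Let $\kappa_i$ be the eigenvalue of the Casimir element on $V_i$. It is nonzero because $V_i$ is nontrivial. By (14) and the invariance of $\gamma'$,
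$$\kappa_2\gamma=\sum_\alpha x^\alpha_{(1)}x^\alpha_{(2)}\gamma'=\tfrac12(\kappa_3-\kappa_1-\kappa_2)\gamma'.$$
So $\gamma=\lambda\gamma'$ for a scalar $\lambda$, and $x_{(1)}\gamma'=\lambda x_{(2)}\gamma'$. Using this twice gives $x_{(1)}y_{(1)}\gamma'=\lambda^2y_{(2)}x_{(2)}\gamma'$. Hence
$$[x,y]_{(1)}\gamma'=-\lambda^2[x,y]_{(2)}\gamma'=-\lambda[x,y]_{(1)}\gamma'.$$
If $\lambda\ne-1$, then $x_{(1)}\gamma'=0$ for all $x\in\mathfrak s=[\mathfrak s,\mathfrak s]$. If $\lambda=-1$, then $x_{(3)}\gamma'=-(x_{(1)}+x_{(2)})\gamma'=0$ for all $x\in\mathfrak s$. In both cases $\gamma'=0$, since $V_1$ and $V_3$ have no invariants. So $\theta=0$.

Now let $\mathfrak a=\mathfrak s\ltimes V^*$, let $\beta\in\operatorname{Hom}_{\mathfrak s}(\mathfrak s,\Lambda^2V)$, and define $\theta$ by (13). Its cyclic sum vanishes because each $\beta_x$ is skew. The cocycle identity holds when one argument lies in $\mathfrak s$, because $\beta$ is equivariant. For $u,v\in V^*$,
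$$(u\cdot\theta_v-v\cdot\theta_u)(y+w,y+w)=2\beta_y(v,y\cdot u)-2\beta_y(u,y\cdot v)=2\beta_{[y,y]}(u,v)=0 .$$
So $\theta\in\operatorname{Cyc}(\mathfrak a)$, and clearly $\beta(\theta)=\beta$. ∎

*Proof of Theorem B.* **Part 1.** Let $\Delta$ be a bialgebra structure. By Proposition 5.1, its Manin pair is isomorphic to that of exactly one of the fixed envelopes, and the isomorphism is unique. So the structures with a given envelope are in bijection with the Lagrangian subalgebras of $\mathfrak d(\mathfrak a,\theta)$ complementary to $\mathfrak l(\mathfrak s,0)$. Lemma 2.4 describes these as stated.

**Part 2.** A Lagrangian ideal $M$ has zero bracket, since $T(M;M,\mathfrak d)=T(M;\mathfrak d,M)=0$. So, by Lemma 4.1(3), $\Delta$ is triangular exactly when its Manin pair is isomorphic to that of the zero cobracket. In $\mathfrak d(\mathfrak s\ltimes V^*,0)$, the Lagrangian complement $\mathfrak l(V^*,0)$ of $\mathfrak g$ has zero bracket. Hence $(\mathfrak s\ltimes V^*,0)$ is the envelope of the zero cobracket.

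**Part 3.** For $x\in\mathfrak s$ and $v\in V$, right multiplication in $\mathfrak d(\mathfrak a,\theta)$ is given by
$$[y+\eta,x]=[y,x]+\theta_y(x,\cdot),\qquad[y+\eta,v]=y\cdot v,\tag{15}$$
and here $\theta_y(x,\cdot)\in V$.

Suppose $\theta=0$ and $\mathfrak a=\mathfrak s\oplus U$ is a symmetric pair. By (15), the complement $M=U\oplus U^\circ$ of $\mathfrak g$ satisfies $[M,\mathfrak g]\subset M$. So $\Delta$ is coboundary by Lemma 4.1(1).

Conversely, let $M$ be a complement of $\mathfrak g$ with $[M,\mathfrak g]\subset M$. Put $U=\pi(M)$ and $W=M\cap\mathfrak a^*$. If $X\in M$ and $\pi X\in\mathfrak s$, then $[\pi X,\mathfrak s]=[X,\mathfrak s]\subset M\cap\mathfrak g=0$, so $\pi X=0$. Hence $\mathfrak a=\mathfrak s\oplus U$, and $U$ is $\mathfrak s$-stable by (15). Also $\dim W=\dim\mathfrak s$ and $W\cap V=0$, so $\mathfrak a^*=V\oplus W$.

*The cocycle is trivial.* Each $u\in U$ has a unique lift $u+C(u)\in M$ with $C(u)\in V$. By (15), $C([u,x])=\theta_u(x,\cdot)$ for $x\in\mathfrak s$. Viewing $C$ as a bilinear form on $U\cong V^*$, this says
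$$\beta(\theta)_x(u,u')=-C(x\cdot u,u').$$
The map sending $C$ to the right side is equivariant, and it is injective because $\mathfrak s\cdot U=U$. Since $\beta(\theta)$ is invariant, so is $C$. Skew-symmetry of $\beta(\theta)_x$ now gives
$$C(x\cdot u,u')=-C(x\cdot u',u)=C(u',x\cdot u).$$
So $C\in(S^2V)^{\mathfrak s}$. By (12) and Lemma 5.2, $\theta=\partial C$. Thus the envelope is equivalent to $(\mathfrak a,0)$.

*The pair is symmetric.* The annihilator $W^\circ\subset\mathfrak a$ is a complement of $\mathfrak s$. So $W^\circ=\{u+k(u):u\in U\}$ for a linear map $k:U\to\mathfrak s$. By (15), $U\cdot V\subset W$, which means $[U,W^\circ]\subset\mathfrak s$. If $\mu(u,u')$ denotes the $U$-component of $[u,u']$, this says
$$\mu(u,u')=[k(u'),u].\tag{16}$$
The right side depends linearly and equivariantly on $k$, and $\mu$ is invariant. So (16) still holds when $k$ is replaced by its $\mathfrak s$-invariant component. Then $\{u+\frac12k(u):u\in U\}$ is an $\mathfrak s$-stable complement of $\mathfrak s$. Modulo $\mathfrak s$,
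$$[u+\tfrac12k(u),\,u'+\tfrac12k(u')]\equiv\mu(u,u')+\tfrac12\mu(u',u)-\tfrac12\mu(u,u')=0 .$$
So $(\mathfrak a,\mathfrak s)$ is a symmetric pair. ∎

## 6. Simple Leibniz algebras

We use the following result of Panyushev and Yakimova [PY, Theorem 3.3]; see also [LS, Theorem 1.4]. For irreducible $V$, with $f$ and $p$ as in §1.3,
$$\dim\operatorname{Hom}_{\mathfrak s}(\mathfrak s,\Lambda^2V)=\begin{cases}f+p&\text{if $V$ is orthogonal},\\ p&\text{if $V$ is symplectic},\\0&\text{otherwise.}\end{cases}\tag{17}$$
For the adjoint module of a simple Lie algebra, $f+p=1$. So $\operatorname{Hom}_{\mathfrak s}(\Lambda^2\mathfrak s,\mathfrak s)$ is spanned by the bracket.

*Proof of Theorem C.* Let $(\mathfrak a,\theta)$ be an envelope. As an $\mathfrak s$-module, $\mathfrak a\cong\mathfrak s\oplus V^*$ has exactly two irreducible summands, and both are nontrivial.

**Case 1: $\mathfrak a$ is not semisimple.** The radical is a nonzero submodule that meets $\mathfrak s$ trivially. So it is isomorphic to $V^*$. Its derived algebra is a proper submodule, hence zero. Thus $\mathfrak a=\mathfrak s\ltimes V^*$.

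An automorphism of $\mathfrak a$ that induces the identity on $\mathfrak s$ and on $\mathfrak a/\mathfrak s$ preserves the radical, so it is the identity. By Lemma 5.2, the equivalence classes therefore form the quotient of $\operatorname{Hom}_{\mathfrak s}(\mathfrak s,\Lambda^2V)$ by $(S^2V)^{\mathfrak s}$, which is embedded by (12). By (17), this quotient has dimension $m(V)$.

Each class is the envelope of a bialgebra structure: take $\mathfrak b=V^*$ and $B=0$, noting that $\theta|_{V^*}=0$ by (13). The remaining claims for type I follow from Theorem B(2) and B(3).

**Case 2: $\mathfrak a$ is semisimple.** Suppose first that $\mathfrak a$ is not simple. Then it is the sum of two simple ideals, each a nontrivial irreducible $\mathfrak s$-module. The projection of $\mathfrak s$ to each ideal is a nonzero map of irreducible modules, hence an isomorphism. So $\mathfrak a=\mathfrak s\oplus\mathfrak s$ with $\mathfrak s$ diagonal, and $V\cong\mathfrak s$. Conversely, this pair exists whenever $V\cong\mathfrak s$.

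Suppose next that $\mathfrak a$ is simple. We claim that $V\not\cong\mathfrak s$. Otherwise $\mathfrak a=\mathfrak s\oplus\mathfrak s\varepsilon$ as a module. By the remark after (17), $[x\varepsilon,y\varepsilon]=[x,y](a+b\varepsilon)$ for some scalars $a,b$. Then $\mathfrak a\cong\mathfrak s\otimes\mathbb K[\varepsilon]/(\varepsilon^2-b\varepsilon-a)$. This is not simple, because $\mathbb K$ is algebraically closed.

In both situations, Whitehead's first lemma gives $\theta=\partial C$ with $C\in S^2\mathfrak a^*$. The form $C$ is $\mathfrak s$-invariant, since $\theta_x=0$ for $x\in\mathfrak s$. The space of $\mathfrak s$-invariant pairings $\mathfrak s\times\mathfrak a\to\mathbb K$ has dimension $2$ in the first situation and $1$ in the second. In each it is spanned by the restrictions of the Killing forms of the simple ideals of $\mathfrak a$. So, after subtracting an $\mathfrak a$-invariant form from $C$, we have $C(\mathfrak s,\mathfrak a)=0$. The envelope is therefore equivalent to $(\mathfrak a,0)$.

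Each such envelope belongs to a bialgebra structure: take $\mathfrak b=\mathfrak a$ and let $B$ be its Killing form, which is nondegenerate on $\mathfrak s$ by Cartan's criterion. By Theorem B(2), no structure with such an envelope is triangular.

In type II the double is the orthogonal direct sum of two ideals, each equal to $\mathfrak d(\mathfrak s,0)$, and $\mathfrak g=\{(x+\xi,x-\xi)\}$. Each of the two ideals is a complement of $\mathfrak g$, and each is the orthogonal complement of the other. So $\Delta$ is factorizable by Lemma 4.1(2).

In type III the coboundary criterion is Theorem B(3). Suppose that $\Delta=\Delta_r$ is quasi-triangular, and put $t=r-\tau r$. For $x\in\mathfrak s$, the operator $L_x+R_x$ on $\mathfrak g$ is $0$ on $\mathfrak s$ and acts as $x$ on $V$. The operator $-R_x$ is $\operatorname{ad}x$ on $\mathfrak s$ and $0$ on $V$. So $\Delta_t=0$ forces the components of $t$ in $\mathfrak s\otimes\mathfrak s$ and $V\otimes V$ to vanish, and the component in $V\otimes\mathfrak s$ to be invariant. Since $V\not\cong\mathfrak s$ and $t$ is skew, $t=0$. Then $\Delta$ is triangular, a contradiction. ∎

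*Proof of Corollary D.* In types II and III, $V^*$ is isomorphic to the Killing-orthogonal complement of $\mathfrak s$ in $\mathfrak a$, so it is self-dual. If $V$ is not self-dual, these types are absent and $m(V)=0$. This proves part 1.

For $\mathfrak s=\mathfrak{sl}_2$ we have $f=1$ and $p=0$, so $m(V)=0$ for every $n$. Type II occurs exactly for $n=2$.

In type III, the centralizer in $\mathfrak a$ of the standard semisimple element of $\mathfrak s$ is the zero weight space of $\mathfrak s\oplus V^*$. It has dimension at most $2$ and contains a Cartan subalgebra of $\mathfrak a$. Since $\mathfrak a\ne\mathfrak s$, the rank of $\mathfrak a$ is $2$. So $\mathfrak a$ is $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ or $G_2$, and $n=\dim\mathfrak a-4$ is $4$, $6$ or $10$ respectively.

All three occur. Under a principal $\mathfrak{sl}_2$, a simple Lie algebra is the sum of the irreducible modules of highest weights $2e$, where $e$ runs over its exponents [Ko]. Here the exponents are $(1,2)$, $(1,3)$ and $(1,5)$.

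For $n=4$, the subalgebra $\mathfrak s$ has zero centralizer in $\mathfrak{sl}_3$. It therefore acts irreducibly on $\mathbb K^3$ and is conjugate to $\mathfrak{so}_3$, so the pair is symmetric. Every involution of $\mathfrak{sp}_4$ or $G_2$ is inner, so its fixed subalgebra has rank $2$. Hence the pairs for $n=6$ and $n=10$ are not symmetric. Theorem C now gives the table. ∎

**Example.** Let $\mathfrak s$ be a principal $\mathfrak{sl}_2$ in $\mathfrak a=G_2$, and let $P:\mathfrak a\to\mathfrak s$ be the orthogonal projection for the Killing form. The space $\mathfrak a$ with the bracket $(x,y)\mapsto[Px,y]$ is the simple Leibniz algebra with $n=10$. Let $\Delta:\mathfrak a\to\mathfrak a\otimes\mathfrak a$ be the transpose of the Lie bracket of $G_2$ with respect to the Killing form. This is the structure in Theorem B with $\theta=0$, $\mathfrak b=\mathfrak a$ and $B$ the Killing form. It is a $14$-dimensional Leibniz bialgebra whose underlying algebra and dual algebra are both simple, and it is not coboundary.
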